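# Exact shear viscosity for a heated granular binary mixture with disparate masses

Claude

*Autonomous unpublished manuscript*

## Abstract

The shear viscosity of a dilute binary mixture of smooth inelastic hard spheres, heated by a Gaussian thermostat, is determined without Sonine truncation in two limits of large mass ratio. In the first, the heavy grains carry a vanishing fraction of the mass but almost all of the energy. We prove that the coupled nonlinear Boltzmann equations for uniform shear flow then reduce to a kinetic equation on the unit sphere. Its linear stress response is a single exponential. This gives an explicit viscosity for arbitrarily strong dissipation, with collisions among heavy grains fully included. The first Sonine approximation [J. M. Montanero and V. Garzó, Phys. Rev. E **67**, 021308 (2003)] underestimates this viscosity by a factor that diverges in the limit. In the second case, the Lorentz limit, the Chapman-Enskog moment hierarchy is shown to close after two equations, and the viscosity is an elementary function of the restitution coefficient.

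## I. Introduction

The transport coefficients of a dilute granular mixture are defined by linear integral equations whose kernels involve the homogeneous cooling state [1]. For hard spheres that state is not known exactly, so the coefficients are normally estimated by polynomial truncation. Montanero and Garzó [2] obtained in this way the first Sonine approximation to the shear viscosity of a binary mixture heated by a Gaussian thermostat. It agreed well with their Monte Carlo simulations of uniform shear flow (USF). They identified extreme mass ratios and strong dissipation as the exceptions.

Later work extended the first Sonine approximation to moderate densities, arbitrary dimension and many components [3]. Its accuracy has been improved by taking the cooling state as the weight function (the modified Sonine approximation [4]) and by computer-aided expansions of high order [5]. Exact viscosities are available for inelastic Maxwell mixtures [6,7], whose collision rate does not depend on the relative velocity. For hard spheres, a rigorous hydrodynamic limit is known for a nearly elastic one-component gas [8]. We know of no exact expression for the viscosity of a hard-sphere mixture at finite inelasticity.

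Our objective is to obtain such expressions for the model of Ref. [2], in the region of large mass ratio where its approximation was left in doubt. The closest earlier work is that of Santos and Dufty [9]. They found that a heavy impurity in a cooling gas has an "ordered" phase in which its speed is sharply peaked about a nonzero value. For Maxwell models it is also known that a heavy impurity can see the host gas as static [10], and that tracers can make a finite contribution to the viscosity [7]. Here we treat interacting hard spheres under shear, including their back reaction on the light gas, and we assume no form for the distribution functions at positive times.

Our method uses two ideas from the theory of active particles. One is the reduction of a kinetic equation to a sphere of fixed speed [11]. The other is the description of collisions through their effect on directions alone [12].

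The paper is organized as follows. Section II introduces the kinetic equations. Section III gives the main result, with the details of its proof in Appendices A and B. The Lorentz limit is solved in Sec. IV. Section V compares the exact results with the Sonine approximations, and Sec. VI discusses their scope.

## II. The Boltzmann equation under uniform shear flow

Species $i=1,2$ has mass $m_i$, diameter $\sigma_i$, number density $n_i$ and mass density $\rho_i=m_in_i$. The restitution coefficients are $\alpha_{ij}=\alpha_{ji}\in[0,1]$. With $\sigma_{ij}=(\sigma_i+\sigma_j)/2$, define

$$
\kappa_{ij}=\pi n_j\sigma_{ij}^2,\qquad 
\beta_{ij}=\frac{m_j}{m_i+m_j}\,\frac{1+\alpha_{ij}}{2}. \tag{1}
$$

In USF the flow velocity is $u_x=ay$, and the distributions depend only on time and on the peculiar velocity $\mathbf V$. Let $\langle\cdot\rangle_i$ be the average over the normalized distribution of species $i$. Let $\langle\cdot\rangle_{ij}$ be the average over independent velocities $\mathbf V$ and $\mathbf V_*$ of species $i$ and $j$. The Boltzmann equations of Ref. [2], in weak form, are

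$$
\frac{d}{dt}\langle\psi\rangle_i=
\Big\langle \frac{\zeta}{2}\mathbf V\cdot\nabla\psi-aV_y\partial_x\psi\Big\rangle_i
+\sum_j\kappa_{ij}\langle I_{\beta_{ij}}[\psi]\rangle_{ij}. \tag{2}
$$

Here derivatives act on the velocity, $\mathbf g=\mathbf V-\mathbf V_*$, and

$$
I_\beta[\psi](\mathbf V,\mathbf V_*)=
g\int\frac{d\boldsymbol\omega}{4\pi}
\big[\psi(\mathbf V-\beta\mathbf g+\beta g\boldsymbol\omega)-\psi(\mathbf V)\big]. \tag{3}
$$

This form follows from the usual collision rule on writing $2(\hat{\boldsymbol\sigma}\cdot\mathbf g)\hat{\boldsymbol\sigma}=\mathbf g-g\boldsymbol\omega$. For hard spheres the unit vector $\boldsymbol\omega$ is uniformly distributed.

The pressure tensor is $\mathsf P=\sum_i\rho_i\langle\mathbf V\mathbf V\rangle_i$, and $p=\frac13\operatorname{tr}\mathsf P$. The thermostat strength $\zeta(t)$ equals the instantaneous cooling rate, so that

$$
\frac{dp}{dt}=-\frac23aP_{xy}. \tag{4}
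$$

The shear viscosity is the long-time value of $-P_{xy}/a$ in the linear regime.

Equation (2) is invariant under $\mathbf V\to-\mathbf V$. Throughout, a solution means a pair of even probability densities that satisfy Eq. (2) and whose third moments are bounded on finite time intervals.

## III. Shear viscosity in the heavy-grain limit

### A. Main result

Let species 1 be the heavy one, with $\sigma_1\ge\sigma_2$. Fix the restitution coefficients, with $\alpha_{22}<1$. Write $\beta=\beta_{12}$ and $\kappa=\kappa_{12}$, and introduce

$$
w=\frac{\rho_1}{\rho_2},\qquad 
\delta=\frac{8\beta\sigma_{12}^2}{(1-\alpha_{22}^2)\sigma_2^2}. \tag{5}
$$

We consider any sequence of mixtures along which

$$
w\to0,\qquad \delta^2/w\to0. \tag{6}
$$

At fixed diameters this means $(m_2/m_1)^3\ll n_1/n_2\ll m_2/m_1$. For grains of the same material density it means $(\sigma_2/\sigma_1)^2\ll w\ll1$.

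The shear viscosity in this limit is

$$
\boxed{\;
\eta=\frac{\sqrt{3p\rho_1}}
{5\pi\left[\beta^2n_2\sigma_{12}^2+K(\alpha_{11})\,n_1\sigma_1^2\right]}\; } \tag{7}
$$

where

$$
K(\alpha)=\frac12\int_{-1}^1d\mu\;g\left[1+P_2(\mu)-\Lambda\!\left(\frac{bg}{R}\right)S\right]. \tag{8}
$$

In Eq. (8), $P_2$ is the second Legendre polynomial, $b=(1+\alpha)/4$, $g=\sqrt{2(1-\mu)}$, and

$$
R^2=1-b(1-b)g^2,\qquad 
S=2-\frac32\,\frac{[b^2+(1-b)^2](1-\mu^2)}{R^2}, \tag{9}
$$

$$
\Lambda(x)=\frac{5-3x^2}{8}+\frac{3(1-x^2)^2}{16x}\ln\left|\frac{1+x}{1-x}\right|. \tag{10}
$$

Appendix B shows that $K>0$ for all $\alpha\in[0,1]$. Its end values are

$$
K(0)=\frac{21244}{945}-\frac{2560}{81}\ln2\simeq0.574,\qquad
K(1)=\frac{52}{7}-\frac{26\sqrt2}{5}\ln(1+\sqrt2)\simeq0.947. \tag{11}
$$

To state the result precisely, set

$$
U_0=\sqrt{\frac{3p(0)}{\rho_1}},\qquad 
\epsilon=\frac{\kappa_{11}}{\beta\kappa},\qquad 
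\gamma=\beta+K\epsilon,\qquad 
\Gamma=\gamma\beta\kappa U_0. \tag{12}
$$

At the initial pressure, Eq. (7) reads $\eta=3p(0)/5\Gamma$. We take isotropic initial distributions for which $\langle(U_0/V)^{3/2}\rangle_1$ remains bounded along the sequence. Two Maxwellians with any fixed nonzero share of the energy in species 1 are an example.

**Theorem.** *For every $L>0$ there is a constant $C$, depending only on $L$ and $\alpha_{11}$, such that for every fixed $a^*=a/\Gamma\in(0,1]$ the solutions of Eq. (2) satisfy*

$$
\limsup\int_0^{L}\left|-\frac{P_{xy}(t)}{a\eta}-\left(1-e^{-\Gamma t}\right)\right|d(\Gamma t)\le Ca^* \tag{13}
$$

*in the limit (6). Here $\eta$ is given by Eq. (7) with $p=p(0)$.*

The whole linear response is therefore $-P_{xy}/a=\eta(1-e^{-\Gamma t})$. As for the classical Lorentz gas [13], the limit in the mixture parameters is taken before the expansion in the shear rate.

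### B. Kinetic equation for the directions

The physical picture is as follows. The light grains dissipate energy quickly among themselves and remain slow. They exert a drag deceleration $\beta\kappa V^2$ on a heavy grain, while the thermostat accelerates it by $\zeta V/2$. These two effects fix its speed within a time of order $\zeta^{-1}$, but neither changes its direction $\mathbf e=\mathbf V/V$. Directions relax only on the much longer time $\Gamma^{-1}$.

Appendix A turns this picture into the following statement. Let $\tilde t=\Gamma t$ and $u=\sqrt{p(t)/p(0)}$, and extend functions $\psi(\mathbf e)$ to velocity space as homogeneous functions of degree zero. Every sequence (6) has a subsequence along which:

- $K\epsilon/\gamma$ tends to some $q\in[0,1]$;
- $u$ converges uniformly, and the distribution of heavy-grain directions converges weakly to a probability measure $F(\tilde t)$;
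- $P_{xy}/3p$ converges to $\langle e_xe_y\rangle_F$ in $L^1(0,L)$.

For smooth $\psi$, the limit satisfies

$$
\frac{d}{d\tilde t}\langle\psi\rangle_F=
-a^*\langle e_y\partial_x\psi\rangle_F
+u\left[\frac{1-q}{6}\langle\Delta\psi\rangle_F
+\frac qK\big\langle I_{\beta_{11}}[\psi](\mathbf e,\mathbf e_*)\big\rangle_{FF}\right], \tag{14}
$$

$$
\frac{du}{d\tilde t}=-a^*u\,\langle e_xe_y\rangle_F. \tag{15}
$$

Here $\Delta$ is the Laplacian on the sphere, $u(0)=1$, and $F(0)$ is the uniform distribution $F_0$. The reduction holds for any fixed $a^*$, so it also covers non-Newtonian flow.

### C. First order in the shear rate

The collision term of Eq. (14) vanishes at $F_0$ by rotational invariance. Since $g\le2$ on the sphere, it is a bounded bilinear map in the total variation norm $\|\cdot\|$. The shear and diffusion terms generate a Markov evolution, which does not increase this norm, and their action on $F_0$ is $O(a^*)$. Duhamel's formula gives

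$$
\|F(\tilde t)-F_0\|\le C\int_0^{\tilde t}\big(a^*+\|F-F_0\|\big)\,d\tilde t'.
$$

By Gronwall's inequality, $\|F-F_0\|\le Ca^*$ on $[0,L]$. Equation (15) then gives $u=1+O(a^{*2})$.

Now take $\psi=e_xe_y$, and write $Y=\langle\psi\rangle_F$. We have $\Delta\psi=-6\psi$ and

$$
\langle e_y\partial_x\psi\rangle_{F_0}=\langle e_y^2-2e_x^2e_y^2\rangle_{F_0}=\frac15 .
$$

Appendix B shows that the collision average in Eq. (14) is $-KY+O(\|F-F_0\|^2)$. The two relaxation rates add up to $(1-q)+q=1$, and so

$$
\frac{dY}{d\tilde t}=-\frac{a^*}{5}-Y+O(a^{*2}),\qquad 
Y=-\frac{a^*}{5}\left(1-e^{-\tilde t}\right)+O(a^{*2}). \tag{16}
$$

The constants do not depend on $q$ or on the subsequence. Since $P_{xy}/a\eta\to5u^2Y/a^*$ in $L^1(0,L)$, this proves Eq. (13).

## IV. Shear viscosity in the Lorentz limit

We now consider a single mobile species that collides only with scatterers at rest, as in the inelastic Lorentz model [14]. In Eq. (2) this amounts to keeping one collision term, $\ell^{-1}I_\beta[\psi](\mathbf V,\mathbf 0)$, where $\ell$ is the mean free path. In this section $\beta\in(0,1)$ is arbitrary.

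With $\beta=(1+\alpha_{12})/2$ and $\ell^{-1}=\kappa_{21}$, this is the formal limit of the equation for the light grains when $m_2/m_1$, $w$ and $n_2\sigma_2^2/n_1\sigma_{12}^2$ all vanish. A small $w$ makes the drag on the heavy grains dominate the thermostat. We solve the limiting equation exactly, but we do not claim a convergence theorem for this second limit.

A collision multiplies the speed by a factor $z$ and deflects the velocity by an angle $\chi$. By Eq. (3), $z^2$ is uniform on $[(1-2\beta)^2,1]$, and

$$
z\cos\chi=\frac{z^2+1-2\beta}{2(1-\beta)}.
$$

Denoting the average over $z$ by a bar, define

$$
\lambda_l(k)=1-\overline{z^kP_l(\cos\chi)},\qquad 
M_k=\langle V^k\rangle,\qquad N_k=\langle V^ke_xe_y\rangle .
$$

By Eq. (4), time derivatives of a normal solution are of second order in $a$. The zeroth- and first-order Chapman-Enskog equations are therefore

$$
\frac{\zeta\ell}{2}kM_k=\lambda_0(k)M_{k+1}, \tag{17}
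$$

$$
\frac{\zeta\ell}{2}kN_k-\lambda_2(k)N_{k+1}=a\ell\,\frac{k+3}{15}M_k. \tag{18}
$$

Both hierarchies come from well-defined solutions. Per unit path length, the speed grows at the constant rate $\zeta/2$ and is multiplied by $z$ at the Poisson rate $1/\ell$. This process, and the recursion (17), are known in probability theory [15]. Its stationary density $y_0(V)$ is that of $(\zeta\ell/2)\sum_{j\ge0}E_jz_1\cdots z_j$, where the $E_j$ are independent unit exponentials. The stationary speed density in time is proportional to $y_0/V$. It is normalizable because $\overline{z^{-1}}<\infty$.

At first order, write $N_k=\int V^{k-1}y\,dV$. Then

$$
\frac{\zeta\ell}{2}y'+y=\mathcal Ky+\text{const}\times\left(y_0'-\frac{3y_0}{V}\right),\qquad y(0)=0,
$$

where $\mathcal K$ transfers weight from $V$ to $zV$ with the factor $P_2(\cos\chi)$. The left side is inverted by convolution with an exponential probability density, and $\|\mathcal K\|_{L^1}\le\overline{|P_2|}<1$. The equation is thus a contraction in $L^1$, and it remains one with the weight $1+hV$ for small $h>0$. It has a unique solution, with $N_1$ and $N_2$ finite.

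The hierarchy (18) closes because the thermostat term vanishes at $k=0$. That equation gives $N_1=-a\ell/5\lambda_2(0)$, and the equation with $k=1$ then gives $N_2$. Similarly, Eq. (17) with $k\to0$ and $k=1$ yields

$$
\frac{\zeta\ell}{2}=\lambda_0'(0)M_1,\qquad M_2=\frac{\lambda_0'(0)}{\lambda_0(1)}M_1^2 .
$$

Let $\rho$ be the mass density of the mobile species. Using $3p=\rho M_2$ and $\eta_L=-\rho N_2/a$, we find

$$
\boxed{\;
\eta_L=\frac{\ell\sqrt{3p\rho}}{\lambda_2(1)}
\sqrt{\frac{\lambda_0(1)}{\lambda_0'(0)}}
\left[\frac4{15}+\frac{\lambda_0'(0)}{5\lambda_2(0)}\right]\;} \tag{19}
$$

For $\beta=(1+\alpha)/2$, the four averages are

$$
\lambda_0(1)=\frac{(1-\alpha)(1+2\alpha)}{3(1+\alpha)},\qquad 
\lambda_0'(0)=\frac12+\frac{\alpha^2\ln\alpha}{1-\alpha^2}, \tag{20}
$$

$$
\lambda_2(1)=1-\frac{4(1-\alpha)^2}{15(1+\alpha)},\qquad
\lambda_2(0)=\frac{3(1+\alpha^2)}{4(1-\alpha)^2}+\frac{3\alpha^2\ln\alpha}{(1-\alpha)^3(1+\alpha)}. \tag{21}
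$$

Equation (19) also provides a check on Sec. III. As $\beta\to0$, the quantities $\lambda_0(1)$, $\lambda_0'(0)$ and $\lambda_2(1)$ are asymptotic to $\beta$, while $\lambda_2(0)\sim\beta^2$. Hence $\eta_L\sim\ell\sqrt{3p\rho}/5\beta^2$, which is Eq. (7) without collisions among heavy grains. Here the expansion in $a$ was made before the mass limit, so the two orders of limits agree for scatterers at rest.

## V. Comparison with the Sonine approximations

The result of Ref. [2] can be written as $\eta_S=\eta_1+\eta_2$, with

$$
(\tau_{ii}-\zeta)\eta_i+\tau_{ij}\frac{n_iT_i^2}{n_jT_j^2}\,\eta_j=n_iT_i,\qquad j\ne i. \tag{22}
$$

Here $T_i$ are the partial temperatures and $\tau_{ij}$ are the collision frequencies given in Sec. III of that paper. We first evaluate Eq. (22) in the limit (6) with the fourth cumulants set to zero.

The light grains receive energy at a rate of order $w\zeta\langle V^2\rangle_1$ per unit mass. Balancing this against their own dissipation gives $\langle V^2\rangle_2/\langle V^2\rangle_1\sim(w\delta)^{2/3}$, so that $n_1T_1/p\to1$. The off-diagonal coefficients in Eq. (22) are $O(w\zeta)$ for $i=1$ and $O(\zeta)$ for $i=2$, whereas $\tau_{22}/\zeta\to\infty$. Therefore $\eta_S\sim p/(\tau_{11}-\zeta)$, with

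$$
\tau_{11}\sim\frac{32}{5}\beta\kappa\sqrt{\frac{2T_1}{\pi m_1}},\qquad 
\zeta\sim\frac{16}{3}\beta\kappa\sqrt{\frac{2T_1}{\pi m_1}} .
$$

Comparison with Eq. (7) at the same pressure gives

$$
\frac{\eta}{\eta_S}\sim\frac{16}{25}\sqrt{\frac{2}{3\pi}}\;\frac1\gamma
\simeq\frac{0.295}{\beta+K\epsilon}\longrightarrow\infty. \tag{23}
$$

Retaining the heavy-grain cumulant $c_1$ of Ref. [2] multiplies this ratio by $1-15c_1/16$. This makes the discrepancy larger, because the cumulant is negative (it equals $-4/5$ at fixed speed).

As an illustration, take equal diameters, $m_1/m_2=10^3$, $w=10^{-2}$ and $\alpha_{ij}=0.7$. Then $K\simeq0.895$ and $\delta^2/w\simeq0.02$, and the leading-order ratio (23) is about 26. We have not computed the corrections to the limit at these values.

The source of the discrepancy is that a distribution of fixed Gaussian shape lets the drag relax the stress at a rate of order $\zeta$. In the actual solution, the drag and the thermostat leave directions unchanged, and the stress relaxes at a rate of order $\gamma\zeta$.

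In the Lorentz limit the discrepancy is finite. The first Sonine approximation without cumulants gives

$$
\eta_S=\frac{15\sqrt{\pi/6}}{8(1+\alpha)(2+\alpha)}\,\ell\sqrt{3p\rho}.
$$

At $\alpha=0$ this is 52% above the exact value $\eta_L=\frac6{11}\ell\sqrt{2p\rho}$.

For scatterers at rest, the modified Sonine ansatz [4] can be tested in its most favorable form, with the exact zeroth-order distribution as the weight. It then amounts to setting $N_k\propto M_{k+2}$ in Eq. (18) with $k=2$. Using Eq. (17), one gets

$$
\eta_{MS}=\frac{p}{\zeta\,[\,2\lambda_2(2)/\lambda_0(4)-1\,]}. \tag{24}
$$

For small $\beta$, $\lambda_2(2)=2\beta-\beta^2$ and $\lambda_0(4)=4\beta-\frac{28}3\beta^2+O(\beta^3)$. It follows that $\eta_{MS}/\eta_L\to5/11$ for a heavy particle. In the Lorentz limit at $\alpha=0$ the ratio is $11/15$. Thus an exact reference state does not remove the truncation error.

## VI. Discussion

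Equations (7) and (19) replace the Sonine estimate by exact values in two regimes of large mass ratio, with no restriction to weak dissipation. Equation (7) also shows that the accuracy found in Ref. [2] is not uniform over the parameter space. This does not conflict with the simulations reported there, which were made far from the limit (6).

When $n_1\sigma_1^2\gg\beta^2n_2\sigma_{12}^2$, Eq. (7) becomes

$$
\eta=\frac{\sqrt{3m_1T_1}}{5\pi K(\alpha_{11})\sigma_1^2}.
$$

At given $T_1$ this is independent of composition, and it is of the order of the viscosity of a pure heavy gas. The light grains make up almost all the mass and set the cooling rate, yet they play no part in relaxing the stress.

The results have several limitations:

- They are asymptotic, and give no exact viscosity for comparable masses or for the freely cooling mixture.
- The theorem takes the limit (6) before $a^*\to0$. A diagonal argument allows a sufficiently slow joint limit, but we have not proved the reverse order for the full mixture.
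- We have considered only even, spatially uniform solutions. Their stability against clustering, or against a relative drift of the two species, is not addressed.

A Monte Carlo study with the method of Ref. [2] could determine how rapidly Eq. (7) is approached.

## Appendix A: Reduction to the unit sphere

In this Appendix we prove the statements of Sec. III B. Constants $C$ may depend on $L$, $a^*$, the restitution coefficients, the initial bound and the test function. They are uniform along the sequence (6).

Since $\sigma_1\ge\sigma_2$, we have $\beta\le\delta/8\to0$. Also $\epsilon=(w/\beta_{21})(\sigma_1/\sigma_{12})^2$ lies between $w$ and $16w$. Hence $\gamma\to0$, and $\beta$, $\epsilon$ and $w$ are all at most $C\gamma$.

### 1. Scaling

Define $U(t)>0$ by

$$
\frac{dU}{dt}=\frac\zeta2U-\beta\kappa U^2,\qquad U(0)=U_0,
$$

which is a linear equation for $1/U$. Introduce

$$
\mathbf c=\mathbf V/U,\qquad ds=\beta\kappa U\,dt,\qquad \tau=\gamma s,\qquad A=\gamma a^*U_0/U .
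$$

The unknown cooling rate then disappears from Eq. (2):

$$
\frac{d\langle\psi\rangle_1}{ds}=\langle\mathbf c\cdot\nabla\psi-Ac_y\partial_x\psi\rangle_1
+\frac1\beta\langle I_\beta[\psi]\rangle_{12}
+\epsilon\langle I_{\beta_{11}}[\psi]\rangle_{11}, \tag{A1}
$$

$$
\frac{d\langle\psi\rangle_2}{ds}=\langle\mathbf c\cdot\nabla\psi-Ac_y\partial_x\psi\rangle_2
+\frac{w}{\beta_{21}}\langle I_{\beta_{21}}[\psi]\rangle_{21}
+\frac{8\langle I_{\beta_{22}}[\psi]\rangle_{22}}{(1-\alpha_{22}^2)\delta}. \tag{A2}
$$

We write the right side of Eq. (A1) as $\langle\mathcal G\psi\rangle_1$, where $\mathcal G\psi(\mathbf c)$ includes the averages over collision partners.

We work on the interval where $\tilde t\le L$ and $\tau\le\tau_*\equiv2Le^{a^*L/2}$. The second restriction is removed in Step 4. Equation (4) and $|P_{xy}|\le3p/2$ give $|\ln u|\le a^*L/2$.

### 2. The light grains carry no energy in the limit

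Set

$$
E=\langle c^2\rangle_1,\qquad \theta=\langle c^2\rangle_2,\qquad 
G=\langle g^3\rangle_{12},\qquad H=\langle c^3\rangle_2,\qquad Z=E+\theta/w .
$$

Then $U/U_0=u/\sqrt Z$ and $Z(0)=1$. From Eq. (3),

$$
I_\beta[c^2]=2\beta g(\beta g^2-\mathbf c\cdot\mathbf g),\qquad 
\langle I_{\beta_{ii}}[c^2]\rangle_{ii}=-\frac{1-\alpha_{ii}^2}{8}\langle g^3\rangle_{ii}.
$$

Both species have zero mean velocity. Jensen's inequality therefore gives $G\ge E^{3/2}$ and $\langle g^3\rangle_{22}\ge H\ge\theta^{3/2}$.

We use $\mathbf c\cdot\mathbf g\ge g^2-c_*g$ in Eq. (A1), $|\mathbf c\cdot\mathbf g|\le cg$ in Eq. (A2), and Young's inequality $xg^2\le g^3/4+Cx^3$ in both. For $\beta\le1/4$, and as long as $A\le1$, this gives

$$
\frac{dE}{ds}\le3E-G+CH,\qquad 
\frac{d\theta}{ds}\le3\theta+3wG+CwH-\frac H\delta .
$$

For small $w\delta$, the combination $X=4E+\theta/w$ thus satisfies

$$
\frac{dX}{ds}\le3X-E^{3/2}-\frac{\sqrt w}{2\delta}\left(\frac\theta w\right)^{3/2}. \tag{A3}
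$$

The right side is at most $3X-X^{3/2}/C$, so $X\le C$. Consequently $A\le C\gamma$, and by continuity the condition $A\le1$ holds throughout. Integrating Eq. (A3) with respect to $\tau$, we obtain

$$
E\le C,\qquad \theta\le C\gamma,\qquad 
\int(\theta/w)^{3/2}\,d\tau\le\frac{C\delta}{\sqrt w}\to0. \tag{A4}
$$

### 3. Two collision estimates

For $-2<k<0$, the mean of $|\mathbf x|^k$ over a sphere of radius $\varrho$ centered at distance $d$ from the origin is

$$
\frac{(d+\varrho)^{k+2}-|d-\varrho|^{k+2}}{2(k+2)d\varrho}\le C\varrho^k .
$$

The postcollisional velocity $\mathbf c'$ is uniform on a sphere that passes through $\mathbf c$. If $\varrho\le c/4$, then $c'\ge c/2$. Otherwise the bound above applies. In both cases,

$$
\int\frac{d\boldsymbol\omega}{4\pi}\,c'^{-3/2}\le Cc^{-3/2}. \tag{A5}
$$

Next, let $\psi$ be smooth away from the origin and homogeneous of degree $k\in(-2,1]$. We claim that, for $\beta\le1/6$,

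$$
\frac1\beta\big\langle I_\beta[\psi](\mathbf c,\cdot)\big\rangle_2
=\frac1\beta I_\beta[\psi](\mathbf c,\mathbf 0)+O(\theta c^{k-1}). \tag{A6}
$$

By homogeneity it suffices to take $c=1$. First note that $|I_\beta[\psi]|\le C\beta g^2$. For $\beta g\le1/4$ this follows from the mean value theorem, since $|\mathbf c'-\mathbf c|\le2\beta g$. For $\beta g>1/4$ it follows because the spherical mean of $|\psi|$ is at most $C(1+\beta g)$.

If $c_*\ge1/2$, then $g\le3c_*$, so both $I_\beta[\psi](\mathbf c,\mathbf c_*)$ and $I_\beta[\psi](\mathbf c,\mathbf 0)$ are $O(\beta c_*^2)$. If $c_*<1/2$, then $I_\beta[\psi]/\beta$ has second derivatives in $\mathbf c_*$ that are bounded uniformly in $\beta$. Its linear Taylor term averages to zero because the light distribution is even. This proves Eq. (A6).

A Taylor expansion in $\beta$ also gives

$$
\frac1\beta I_\beta[c^k](\mathbf c,\mathbf 0)=\big[-k+O(\beta)\big]c^{k+1},\qquad
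\frac1\beta I_\beta[\psi(\mathbf e)](\mathbf c,\mathbf 0)=\frac{\beta c}{6}\Delta\psi+O(\beta^2c). \tag{A7}
$$

### 4. The heavy-grain speeds concentrate

Let $r=\gamma^{3/4}$, and define

$$
\phi=c^{-3/2}+\tfrac32c-\tfrac52,\qquad 
\phi_r=\min(c^{-3/2},r^{-3/2})+\tfrac32c-\tfrac52 .
$$

Both functions are nonnegative for small $r$. The thermostat and the leading drag term act on $\phi$ as $(c-c^2)\phi'=-D$, where

$$
D=\tfrac32(1-c)(c^{-3/2}-c)\ge\tfrac32(1-c)^2 .
$$

For $c>r$ we have $\mathcal G\phi_r\le\mathcal G\phi$, because $\phi_r\le\phi$ everywhere, with equality near $\mathbf c$. Equations (A4)–(A7) then give

$$
\mathcal G\phi_r\le-D+C\gamma\,(c^{-3/2}+c^2)+C\gamma\,c^{-5/2}\le-\tfrac12D+C\gamma .
$$

The last step uses $\gamma/r\to0$ and the bound $c^{-3/2}+c^2\le CD$ outside $[1/2,2]$.

For $c<r$, the first term of $\phi_r$ is constant and equal to its maximum, so its contribution to $\mathcal G\phi_r$ is nonpositive. The term $3c/2$ contributes at most $Cr$. In this region $\phi_r\ge r^{-3/2}/2$, and so $Cr\le C\gamma\phi_r$.

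Combining the two regions,

$$
\frac{d\langle\phi_r\rangle_1}{d\tau}\le-\frac{1}{2\gamma}\langle D\,\mathbf 1_{c>r}\rangle_1+C\big(1+\langle\phi_r\rangle_1\big).
$$

The initial value of $\langle\phi_r\rangle_1$ is bounded by hypothesis. Gronwall's inequality gives $\langle\phi_r\rangle_1\le C$, and therefore

$$
\langle\mathbf 1_{c\le4r}\rangle_1\le Cr^{3/2}=o(\gamma),\qquad 
\langle c^{-3/2}\mathbf 1_{c>r}\rangle_1\le C,\qquad 
\int\langle(c-1)^2\rangle_1\,d\tau\le C\gamma. \tag{A8}
$$

The bound on $\langle\phi_r\rangle_1$ also keeps $E$ away from zero. Thus $Z$ is bounded above and below, and Eqs. (A4) and (A8) give $Z\to1$ in $L^1(d\tau)$.

Since $d\tilde t=(\sqrt Z/u)\,d\tau$, we have $\tilde t\ge e^{-a^*L/2}[\tau-o(1)]$. Hence $\tilde t$ reaches $L$ before $\tau$ reaches $\tau_*$. The estimates therefore hold on all of $[0,L]$, and the $L^1$ norms in $\tau$ and in $\tilde t$ are equivalent.

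### 5. The limiting equation

Let $\psi(\mathbf e)$ be smooth. Set $\Psi=\psi\,\xi(c/r)$, where $\xi$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$.

The function $\Psi$ is bounded and has Lipschitz constant at most $C/r$. For $c\le4r$, this gives

$$
|\mathcal G\Psi|\le C+C(r^2+\theta)/r\le C .
$$

By Eq. (A8), this region contributes $o(\gamma)$ to Eq. (A1).

For $c>4r$, the thermostat term vanishes. The function $\Psi$ is bounded and agrees with $\psi$ within a distance $c/2$ of $\mathbf c$, so the proof of Eq. (A6) applies to it with $k=0$. The averaged error is at most $C\theta\langle c^{-1}\mathbf 1_{c>r}\rangle_1\le C\theta$. By Eq. (A4), this is $o(\gamma)$ in $L^1(d\tau)$.

In the heavy–heavy term, Eq. (A5) bounds the probability that $c'<2r$ by $C(r/c)^{3/2}$. We may therefore replace $\Psi$ by $\psi$, with an error $o(\gamma)$. The function $I_{\beta_{11}}[\psi](\mathbf c,\mathbf c_*)$ is continuous for $\mathbf c\ne\mathbf 0$ and bounded by $Cg$. The last estimate in Eq. (A8) then allows us to set $c=c_*=1$. The result is

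$$
\frac{d\langle\Psi\rangle_1}{d\tau}=
-a^*\frac{U_0}{U}\langle e_y\partial_x\psi\rangle_1
+\frac{\beta}{6\gamma}\langle\Delta\psi\rangle_1
+\frac\epsilon\gamma\big\langle I_{\beta_{11}}[\psi](\mathbf e,\mathbf e_*)\big\rangle_{11}+o(1), \tag{A9}
$$

where the remainder tends to zero in $L^1$.

Now $\langle\Psi-\psi\rangle_1\to0$ uniformly in time, and $d\tau/d\tilde t=U/U_0=u/\sqrt Z$ is bounded. Each $\langle\psi\rangle_1$ is thus within $o(1)$ of a uniformly Lipschitz function of $\tilde t$. By Eq. (4), $u$ is uniformly Lipschitz as well.

The Arzelà–Ascoli theorem, applied to a countable dense family of functions $\psi$, gives the required subsequence. Since $Z\to1$ and the collision kernel is continuous on the sphere, the integrated form of Eq. (A9) converges to Eq. (14). Finally,

$$
\frac{P_{xy}}{3p}=\frac{\langle c_xc_y\rangle_1+\langle c_xc_y\rangle_2/w}{Z}\longrightarrow\langle e_xe_y\rangle_F
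$$

in $L^1$, by Eqs. (A4) and (A8). Equation (4) then gives Eq. (15).

## Appendix B: The coefficient $K$

Let $b=\beta_{11}$. When two heavy grains with unit velocities $\mathbf e$ and $\mathbf e_*$ collide, the first leaves in the direction $\mathbf e'$ of

$$
\mathbf R+bg\boldsymbol\omega,\qquad \mathbf R=(1-b)\mathbf e+b\,\mathbf e_* .
$$

Linearizing the collision term about $F_0$ produces two terms. In each, one incoming direction is fixed and the other is uniform. The average of a second-degree spherical harmonic $\psi(\mathbf e')$ over rotations about an axis $\mathbf k$ is $P_2(\mathbf k\cdot\mathbf e')\psi(\mathbf k)$. Applying this with $\mathbf k=\mathbf e$ and with $\mathbf k=\mathbf e_*$, the linearized term is $-K\langle\psi\rangle_F$, where

$$
K=\Big\langle g\big[1-P_2(\mathbf e\cdot\mathbf e')+P_2(\mathbf e_*\cdot\mathbf e)-P_2(\mathbf e_*\cdot\mathbf e')\big]\Big\rangle. \tag{B1}
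$$

The average is over independent uniform $\mathbf e$, $\mathbf e_*$ and $\boldsymbol\omega$.

The same identity, used about the axis $\hat{\mathbf R}$, shows that the mean of $P_2(\mathbf k\cdot\mathbf e')$ over $\boldsymbol\omega$ is $P_2(\mathbf k\cdot\hat{\mathbf R})\,\Lambda(bg/R)$, with

$$
\Lambda(x)=1-\frac{3x^2}{4}\int_{-1}^1\frac{1-\nu^2}{1+x^2+2x\nu}\,d\nu .
$$

This integral equals Eq. (10). With $\mu=\mathbf e\cdot\mathbf e_*$, we have $P_2(\mathbf e\cdot\hat{\mathbf R})+P_2(\mathbf e_*\cdot\hat{\mathbf R})=S$, and Eq. (8) follows. If $g$ is taken as the variable, one integration by parts removes the logarithm and leaves rational integrands. For $b=1/4$ and $b=1/2$ this gives Eq. (11).

It remains to prove that $K>0$. Define

$$
\Sigma(x)=\sum_{k\ge1}\frac{x^{2k}}{(2k-1)(2k+1)(2k+3)} .
$$

Expanding the logarithm in Eq. (10) gives $\Lambda=1-x^2+3x^2\Sigma(x)$ for $x\le1$, and $\Lambda=3\Sigma(1/x)$ for $x\ge1$. Thus $\Lambda\ge0$. Also $\Lambda\le1$, since it is an average of $P_2$.

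The bracket $B(\mu)$ in Eq. (8) therefore lies between $1+P_2(\mu)\ge1/2$ and

$$
B_0(\mu)=1+P_2(\mu)-S=-\frac{3b(1-b)\mu(1-\mu^2)}{R^2}.
$$

In particular, $B\ge\min(B_0,1/2)$.

For $0<\mu<1$, the inequality $R^2\ge2b(1-b)(1+\mu)$ gives $|B_0(\mu)|\le3/8$. Since $R$ increases with $\mu$, we also have $B_0(-\mu)\ge|B_0(\mu)|$. Hence $B(\mu)\ge-|B_0(\mu)|$ and $B(-\mu)\ge|B_0(\mu)|$, so that

$$
K\ge\frac12\int_0^1\big[g(-\mu)-g(\mu)\big]\,|B_0(\mu)|\,d\mu>0 .
$$

## References

[1] V. Garzó and J. W. Dufty, Phys. Fluids **14**, 1476 (2002).

[2] J. M. Montanero and V. Garzó, Phys. Rev. E **67**, 021308 (2003); arXiv:cond-mat/0210226.

[3] V. Garzó and J. M. Montanero, Phys. Rev. E **68**, 041302 (2003); J. Stat. Phys. **129**, 27 (2007); V. Garzó, C. M. Hrenya, and J. W. Dufty, Phys. Rev. E **76**, 031304 (2007).

[4] V. Garzó, F. Vega Reyes, and J. M. Montanero, J. Fluid Mech. **623**, 387 (2009); arXiv:0806.1858.

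[5] S. H. Noskowicz, O. Bar-Lev, D. Serero, and I. Goldhirsch, Europhys. Lett. **79**, 60001 (2007); D. Serero, S. H. Noskowicz, M.-L. Tan, and I. Goldhirsch, Eur. Phys. J. Spec. Top. **179**, 221 (2009).

[6] V. Garzó and A. Astillero, J. Stat. Phys. **118**, 935 (2005).

[7] V. Garzó, N. Khalil, and E. Trizac, Eur. Phys. J. E **38**, 16 (2015); arXiv:1409.2680.

[8] R. J. Alonso, B. Lods, and I. Tristani, arXiv:2008.05173.

[9] A. Santos and J. W. Dufty, Phys. Rev. Lett. **86**, 4823 (2001); Phys. Rev. E **64**, 051305 (2001).

[10] E. Ben-Naim and P. L. Krapivsky, Eur. Phys. J. E **8**, 507 (2002).

[11] M. Bostan and J. A. Carrillo, Math. Models Methods Appl. Sci. **23**, 2353 (2013).

[12] E. Bertin, M. Droz, and G. Grégoire, Phys. Rev. E **74**, 022101 (2006); K.-D. N. T. Lam, M. Schindler, and O. Dauchot, New J. Phys. **17**, 113056 (2015).

[13] S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases* (Cambridge University Press, Cambridge, 1970).

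[14] Ph. A. Martin and J. Piasecki, Physica A **265**, 19 (1999); T. Dolmaire and A. Nota, arXiv:2511.02934.

[15] F. Guillemin, P. Robert, and B. Zwart, Ann. Appl. Probab. **14**, 90 (2004); J. Bertoin and M. Yor, Probab. Surv. **2**, 191 (2005).
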